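\documentclass{amsart}
\usepackage{amssymb,amsmath,enumitem,tikz-cd,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{prop*}{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{chunk}[equation]{}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\RR}{\mathbf{R}}
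\newcommand{\LL}{\mathbf{L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Dqc}[1]{\mathsf{D}_{\mathsf{qc}}(#1)}
\newcommand{\Dp}[1]{\mathsf{D}_{\mathsf{perf}}(#1)}
\newcommand{\sExt}{\mathcal{E}\!\mathit{xt}}
\newcommand{\sHom}{\mathcal{H}\!\mathit{om}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coprod}{Coprod}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Rdim}{Rdim}
\DeclareMathOperator{\cd}{cd}

\begin{document}
\title[Rouquier dimension in mixed characteristic]{The Rouquier Dimension of Regular Schemes in Mixed Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A smooth quasi-projective variety of dimension $d$ has Rouquier dimension at most $2d$, and a smooth curve has Rouquier dimension one. The proofs of both facts need a ground field. For a regular scheme of mixed characteristic, approximability shows that the Rouquier dimension is finite, but does not say how large it is.

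We glue approximations along a filtration, in such a way that the error is paid for only once. We deduce that the bound $2d$ holds for every regular separated scheme of finite type over a Noetherian ring. We also show that the Rouquier and Krull dimensions agree for regular projective relative curves over an affine base with a dualizing complex. In particular, every regular arithmetic surface has Rouquier dimension two.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $X$ be a regular separated Noetherian scheme of dimension $d<\infty$, and fix a perfect complex $G$. One can measure the size of another perfect complex by the number of cones needed to build it from $G$, when shifts, finite sums and direct summands cost nothing. The \emph{Rouquier dimension} $\Rdim X$ is the least $k$ such that, for a suitable $G$, every perfect complex can be built with $k$ cones.

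If $X$ is smooth and quasi-projective over a field, Rouquier proved that $d\le \Rdim X\le 2d$ \cite[Section 7]{Rouquier}. Orlov showed that smooth projective curves have Rouquier dimension one, and conjectured that $\Rdim X=d$ for all smooth quasi-projective varieties \cite{Orlov}. Rouquier's upper bound comes from a finite locally free resolution of the diagonal. A regular scheme with bad reduction has no such resolution, and even the finiteness of $\Rdim X$ was a conjecture of Bondal and Van den Bergh until Neeman proved it using approximability \cite{NeemanStrong}. The bound in that proof depends on an affine cover and on approximability constants. This leaves two questions. Is there a bound in terms of $d$ alone, and in particular does Rouquier's bound survive in mixed characteristic? Does Orlov's theorem on curves hold over an arithmetic base? We answer both positively.

\begin{thmA}
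Let $X$ be a regular separated Noetherian scheme of dimension $d$. Then $d\le \Rdim X\le d(d+2)$. If $X$ is of finite type over a Noetherian ring, then
\[
\Rdim X\le 2d .
\]
\end{thmA}

\begin{thmB}
Let $R$ be a Noetherian ring with a dualizing complex. If $X$ is regular and projective over $R$, with fibres of dimension at most one, then
\[
\Rdim X=\dim X .
\]
\end{thmB}

There is no smoothness or flatness assumption in Theorem B, the fibres may have any genus, and $R$ may have any dimension. In the final section we deduce that every regular separated scheme of dimension two which is flat and of finite type over $\bZ$ has Rouquier dimension two. In dimension $d>2$ we obtain the bound $2d-1$ for such schemes; we do not determine the exact value.

The proofs rest on approximability, in the sense of \cite{NeemanApprox}. It provides an integer $A$ such that every complex in degrees $\le0$ agrees, up to an error in degrees $\le-1$, with one built from a fixed generator in $A$ steps. Iterating, one pushes the error into degrees $\le -m$ in $mA$ steps. This multiplication is what spoils the bounds, and it can be avoided.

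\begin{prop*}
Let $Z$ be projective over a Noetherian ring, with fibres of dimension at most $r$. For every $m>0$ there is a finite set $\cG$ of line bundles such that every $M\in\Dqc Z^{\le0}$ fits into an exact triangle $E\to M\to N$ with $E\in\Coprod_{m+r}(\cG)$ and $N\in \Dqc Z^{\le -m}$.
\end{prop*}

We need more than this, namely to approximate all the terms of a filtration compatibly. Here there is an analogy with the work of Burke, Neeman and Pauwels \cite{BNP}, who glue approximability along a recollement (see \cite{Lank} for recent work in this direction). They build an approximation one piece at a time, lifting the cells of each piece to the whole object. Each lift loses a bounded amount, and they absorb the loss by moving within an equivalence class of t-structures. Our pieces are the layers of a finite filtration of a complex. The t-structures are replaced by a family of subcategories, defined by Castelnuovo--Mumford regularity, all within a fixed distance of the standard aisle. Each step of the approximation moves us within this family, and we return to the standard t-structure only at the end. The gluing statement is Proposition~\ref{prop:gluing}. Different layers may use different members of the family, and this freedom is what gives the exact value in Theorem B.

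The closest earlier result without a ground field is due to Olander \cite{Olander}, who proved that $\Rdim X=d$ for regular quasi-affine $X$; the affine upper bound goes back to \cite{Christensen}. Olander also showed that, on a regular scheme, any composite of $d+1$ morphisms that are zero on cohomology sheaves vanishes. Our Lemma~\ref{lem:ladder} is a variant of this. The quadratic bound in Theorem A combines his result with Rouquier's use of the diagonal, and we claim no novelty for the lower bound, which we prove for completeness. The main new results are the bound $2d$ and Theorem B.

In Theorem B, the idea of cutting a sheaf into a very positive and a very negative part is Orlov's. His proof uses Harder--Narasimhan filtrations and the fact that complexes on a curve split, and neither is available over a base. We use instead a torsion pair of the kind found in \cite{Bridgeland, VdB}. For other cases of Orlov's conjecture, over a field, see \cite{BF, FH, HHL}.

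\section{Notation and definitions}

We write $\Sigma$ for the shift, so that for a sheaf $F$ the complex $\Sigma^{-m}F$ sits in degree $m$.

\begin{chunk}
Let $\cT$ be a triangulated category with coproducts, and $\cG$ a finite set of compact objects.
\begin{enumerate}[label=\alph*)]
\item For subcategories $\cA,\cB$, an object $M$ lies in $\cA*\cB$ if there is an exact triangle $A\to M\to B$ with $A\in\cA$ and $B\in\cB$.
\item $\Coprod_1(\cG)$ consists of the coproducts of shifts of objects of $\cG$, and $\Coprod_{k+1}(\cG)=\Coprod_1(\cG)*\Coprod_k(\cG)$.
\item $\la\cG\ra_k$ is obtained by making the same definition with finite coproducts, and then closing under direct summands.
\item A morphism $\phi$ is a \emph{$\cG$-ghost} if $\Hom(\Sigma^iG,\phi)=0$ for all $G\in\cG$ and $i\in\bZ$.
\end{enumerate}
\end{chunk}

\begin{chunk}\label{ghosts}
We use three standard facts.
\begin{enumerate}
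\item A compact direct summand of an object of $\Coprod_k(\cG)$ lies in $\la\cG\ra_k$, by \cite[Proposition 2.2.4]{BVdB}.
\item If $M\in\la\cG\ra_k$, then every composite of $k$ $\cG$-ghosts with source $M$ is zero. This is the ghost lemma, see \cite{Christensen, Rouquier}.
\item Conversely, if $M$ is compact and every composite of $k$ $\cG$-ghosts with source $M$ is zero, then $M\in\la\cG\ra_k$. Indeed, every object $N$ lies in a triangle $E\to N\to N'$ with $E\in\Coprod_1(\cG)$ and $N\to N'$ a $\cG$-ghost. Iterate this $k$ times and apply (1).
\end{enumerate}
\end{chunk}

\begin{chunk}\label{schemes}
All schemes are Noetherian and separated. We give $\Dqc X$ its standard t-structure, with truncations $\tau^{\le m}$ and cohomology sheaves $\cH^m$. Its compact objects form the category $\Dp X$ of perfect complexes. We write $\cd X$ for the largest $i$ such that $H^i(X,F)\ne0$ for some quasi-coherent $F$. We have $\cd X\le\dim X$. If $X$ is projective over a ring, then $\cd X$ is at most the largest dimension of a fibre.

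If $X$ is regular, the perfect complexes are the bounded complexes with coherent cohomology, and $\Rdim X$ is the least $k$ with $\Dp X=\la\cG\ra_{k+1}$ for some finite set $\cG\subset\Dp X$. It is the maximum of the Rouquier dimensions of the components of $X$, so in proofs we assume that $X$ is connected, hence integral. Since bounded coherent complexes extend from open subschemes, $\Rdim U\le\Rdim X$ for $U\subset X$ open.
\end{chunk}

\begin{lemma}\label{lem:ext}
Let $X$ be regular of dimension $d$, and $A$ a coherent sheaf on $X$. Then $\Hom(\Sigma^{-m}A,N)=0$ for all $N\in\Dqc X^{\le m-d-1}$.
\end{lemma}

\begin{proof}
As $A$ is perfect, the functor $\RR\Hom(A,-)$ has finite amplitude. So it is enough to show that $\Ext^i(A,B)=0$ for $i>d$ and $B$ quasi-coherent. The sheaf $\sExt^q(A,B)$ is supported on the closed set where $A$ has projective dimension at least $q$. Every point $x$ of this set has $\dim\cO_{X,x}\ge q$, so the set has dimension at most $d-q$. Hence $H^p(X,\sExt^q(A,B))=0$ for $p+q>d$.
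\end{proof}

\section{Subcategories defined by $\cO(1)$}

In this section and the next, $R$ is a Noetherian ring and $Z\subset\bP^n_R$ is a closed subscheme, which may be singular. We write $M(a)=M\otimes\cO(a)$. By Serre vanishing we may fix an integer $c\ge0$ such that
\[
H^i(Z,\cO(a))=0\quad\text{for all } i>0 \text{ and } a\ge c .
\]
We put $e=n+c$.

\begin{defn}
For $m,s\in\bZ$, let $\cR^{\le m}_s\subset\Dqc Z$ be the full subcategory of all $M$ with
\[
H^i(Z,M(a))=0\quad\text{for all } i>m\text{ and } a\ge s .
\]
\end{defn}

These subcategories are closed under extensions. The next lemma says that their distance from the standard aisle is bounded independently of $s$.

\begin{lemma}\label{lem:distance}
We have $\Dqc Z^{\le m-\cd Z}\subset\cR^{\le m}_s\subset\Dqc Z^{\le m}$.
\end{lemma}

\begin{proof}
The first inclusion follows from the definition of $\cd Z$. For the second, let $U\subset Z$ be the affine open set where a homogeneous coordinate does not vanish. Then $H^i(U,M)$ is the colimit of the groups $H^i(Z,M(a))$ under multiplication by that coordinate. It is therefore zero if $M\in\cR_s^{\le m}$ and $i>m$.
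\end{proof}

The following is Mumford's lemma \cite[Lecture 14]{Mumford}, stated for complexes.

\begin{lemma}\label{lem:cover}
Let $M\in\cR^{\le m}_s$. There is a morphism $E\to M$, with $E$ a coproduct of copies of $\Sigma^{-m}\cO(-s-n)$, such that
\[
H^m(Z,E(a))\longrightarrow H^m(Z,M(a))
\]
is surjective for all $a\ge s+n$.
\end{lemma}

\begin{proof}
Take one copy of $\Sigma^{-m}\cO(-s-n)$ for each element of $H^m(Z,M(s+n))$. This gives surjectivity for $a=s+n$. By induction on $a$, it remains to show that multiplication by the coordinates
\begin{equation}\label{eq:mult}
H^m(Z,M(a))^{\oplus (n+1)}\longrightarrow H^m(Z,M(a+1))
\end{equation}
is surjective for $a\ge s+n$.

Let $K$ be the kernel of $\cO^{\oplus(n+1)}\to\cO(1)$. The cokernel of \eqref{eq:mult} embeds in $H^{m+1}(Z,K\otimes M(a))$. By the Koszul complex, $K$ is an iterated extension of the objects $\Sigma^{j-1}\cO(-j)$ with $1\le j\le n$. For these $j$ we have $a-j\ge s$, so $H^{m+j}(Z,M(a-j))=0$. Thus $H^{m+1}(Z,K\otimes M(a))=0$.
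\end{proof}

\section{Gluing approximations}

\begin{defn}\label{def:admissible}
A sequence of pairs of integers $(m_1,s_1),\dots,(m_l,s_l)$ is \emph{admissible} if, for all $h<i$, at least one of the following holds:
\begin{enumerate}
\item $m_h\le m_i$ and $s_h\le s_i$;
\item $m_h+\cd Z\le m_i$.
\end{enumerate}
\end{defn}

Admissibility ensures that the cells used to approximate one term of a filtration do no harm to the later terms.

\begin{prop}\label{prop:gluing}
Let $(m_1,s_1),\dots,(m_l,s_l)$ be admissible, and let $M_1\to\dots\to M_l$ be morphisms in $\Dqc Z$ with $M_i\in\cR^{\le m_i}_{s_i}$. For every $k\ge1$ there is a commutative diagram
\[
\begin{tikzcd}
M_1\ar[r]\ar[d,"\phi_1"] & M_2\ar[r]\ar[d,"\phi_2"] & \cdots\ar[r] & M_l\ar[d,"\phi_l"]\\
N_1\ar[r] & N_2\ar[r] & \cdots\ar[r] & N_l
\end{tikzcd}
\]
with the following properties:
\begin{enumerate}
\item $N_i\in\cR^{\le m_i-k}_{s_i+ke}$ for every $i$;
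\item there is an exact triangle $E\to M_l\xrightarrow{\phi_l} N_l$ with $E\in\cE_0*\cE_1*\dots*\cE_{k-1}$, where $\cE_t$ consists of the coproducts of the objects
\[
\Sigma^{t-m_i}\cO(-s_i-n-te),\qquad 1\le i\le l .
\]
\end{enumerate}
\end{prop}

\begin{proof}
First let $k=1$. For each $i$, Lemma~\ref{lem:cover} gives a morphism $E_i'\to M_i$, where $E'_i$ is a coproduct of copies of $\Sigma^{-m_i}\cO(-s_i-n)$. Put $E_i=E'_1\oplus\dots\oplus E'_i$, and map it to $M_i$ by the composites $E'_h\to M_h\to M_i$. These maps are compatible with the inclusions $E_i\to E_{i+1}$. Complete them to exact triangles
\[
E_i\longrightarrow M_i\xrightarrow{\ \phi_i\ }N_i .
\]
By the axiom on morphisms of triangles, there are maps $N_i\to N_{i+1}$ making the diagram commute. Property (2) holds with $E=E_l$.

To prove (1), fix $i$ and $a\ge s_i+e$. We claim that
\begin{equation}\label{eq:harmless}
H^j(Z,E'_h(a))=0\quad\text{for all } h\le i\text{ and } j>m_i .
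\end{equation}
If $m_h\le m_i$ and $s_h\le s_i$, which includes the case $h=i$, then $a-s_h-n\ge c$. So $E'_h(a)$ has cohomology only in degree $m_h\le m_i$. Otherwise $m_h+\cd Z\le m_i$, and $E'_h(a)$ has cohomology only in degrees $\le m_h+\cd Z\le m_i$. This proves \eqref{eq:harmless}.

The map $H^{m_i}(Z,E_i(a))\to H^{m_i}(Z,M_i(a))$ is surjective, since it is so on the summand $E'_i$. In degrees above $m_i$, both $E_i(a)$ and $M_i(a)$ have no cohomology. The long exact sequence gives $H^j(Z,N_i(a))=0$ for $j\ge m_i$, which is (1).

The sequence of pairs $(m_i-1,s_i+e)$ is again admissible, so the construction can be repeated with $N_1\to\dots\to N_l$. After $k$ repetitions we compose the vertical maps, and (2) follows from the octahedral axiom.
\end{proof}

\begin{rem}
The line bundles in (2) depend only on $k$ and on the set of values taken by the $s_i$. They do not depend on the objects $M_i$, nor on the length $l$.

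The Proposition of the introduction is the case $l=1$. Indeed, $\Dqc Z^{\le0}\subset\cR^{\le r}_0$ by Lemma~\ref{lem:distance}. Taking $k=m+r$ gives $N\in\cR^{\le -m}_{ke}\subset\Dqc Z^{\le-m}$.
\end{rem}

We will use the diagrams of Proposition~\ref{prop:gluing} to show that $\phi_l$ vanishes.

\begin{lemma}\label{lem:ladder}
In any triangulated category, let $\phi_i\colon M_i\to N_i$ form a commutative diagram as in Proposition~\ref{prop:gluing}. Put $M_0=0$, and let $C_i$ be the cone of $M_{i-1}\to M_i$. If $\Hom(C_i,N_i)=0$ for $1\le i\le l$, then $\phi_l=0$.
\end{lemma}

\begin{proof}
We have $\phi_1=0$ since $C_1=M_1$. If $\phi_{i-1}=0$, then $\phi_i$ vanishes on $M_{i-1}$. Hence it factors through $C_i$, and is zero.
\end{proof}

\section{Bounding the dimension}

We now turn to Theorem A, which we restate.

\begin{theorem}\label{thm:A}
Let $X$ be a regular separated Noetherian scheme of dimension $d$. Then $d\le \Rdim X\le d(d+2)$. If $X$ is of finite type over a Noetherian ring, then $\Rdim X\le 2d$.
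\end{theorem}

The proof is divided into several steps. We begin with the bound $2d$. Since $X$ need not be quasi-projective, we have to descend from a modification.

\begin{lemma}\label{lem:split}
Let $X$ be regular and integral of dimension $d$, and let $f\colon Y\to X$ be proper and birational, with $Y$ integral. Then $\dim Y\le d$, and for every $M\in\Dp X$ the natural map $M\to\RR f_*\LL f^*M$ is a split monomorphism.
\end{lemma}

\begin{proof}
For $y\in Y$ lying over $x\in X$, the dimension inequality says that
\[
\dim\cO_{Y,y}+\operatorname{trdeg}_{\kappa(x)}\kappa(y)\le\dim\cO_{X,x}.
\]
So $\dim Y\le d$, and the fibre over a non-generic point $x$ has dimension at most $\dim\cO_{X,x}-1$. Hence, for $i>0$, the sheaf $R^if_*\cO_Y$ is supported in codimension at least $i+1$. As $X$ is regular, $\sExt^q(R^if_*\cO_Y,\cO_X)=0$ for $q\le i$.

By the projection formula it suffices to split $\cO_X\to\RR f_*\cO_Y$. Let $C$ be its cone. Since $X$ is normal, $f_*\cO_Y=\cO_X$. The previous paragraph then shows that $\RR\sHom(C,\cO_X)$ lies in degrees $\ge1$. Therefore
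\[
\Hom(C,\Sigma\cO_X)=\Gamma(X,\sExt^1(C,\cO_X)),
\]
and the obstruction to splitting is local on $X$. It vanishes by \cite[Theorem~1.2]{Bhatt}, which states that $S\to\RR\Gamma(W,\cO_W)$ splits in the derived category of $S$ whenever $S$ is a regular Noetherian ring and $W\to\Spec S$ is proper and surjective.
\end{proof}

\begin{prop}\label{prop:linear}
Let $X$ be regular and integral of dimension $d$, and of finite type over a Noetherian ring $R$. Let $f\colon Y\to X$ be a projective birational $R$-morphism, with $Y$ integral and quasi-projective over $R$. Then
\[
\Rdim X\le d+\cd Y .
\]
\end{prop}

\begin{proof}
Choose an open immersion $j\colon Y\to Z$ with $Z$ closed in $\bP^n_R$, and keep the notation $c,e$ and $\cR^{\le m}_s$ for this $Z$. Put $r=\cd Y$ and $k=d+r+1$. Consider the functors
\[
\alpha=\RR j_*\LL f^*\colon\Dqc X\to\Dqc Z,\qquad \beta=\RR f_*j^*\colon \Dqc Z\to\Dqc X .
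\]
By Lemma~\ref{lem:split}, the natural map $\eta\colon M\to\beta\alpha M$ is a split monomorphism for perfect $M$. Since $\RR\Gamma(Z,(\alpha M)(a))=\RR\Gamma(Y,(\LL f^*M)(a))$, we have
\begin{equation}\label{eq:alpha}
\alpha\bigl(\Dqc X^{\le m}\bigr)\subset\cR^{\le m+r}_s\quad\text{for all } m, s .
\end{equation}

The line bundle $\cO_Y(1)$ is $f$-ample, so there is an integer $b$ with $R^if_*\cO_Y(a)=0$ for $i>0$ and $a\ge b$. We claim that
\begin{equation}\label{eq:beta}
\beta\bigl(\cR^{\le m}_u\bigr)\subset\Dqc X^{\le m}\quad\text{for all } m\text{ and all } u\le -b-n-de .
\end{equation}
For $d=0$ this is clear. Otherwise, let $N\in\cR^{\le m}_u$, and apply Proposition~\ref{prop:gluing} to the single object $N$, with $d$ steps. We get a triangle $E\to N\to N'$ with $N'\in\Dqc Z^{\le m-d}$. The object $E$ is an iterated extension of coproducts of objects $\Sigma^{t-m}\cO(a)$ with $t\ge0$ and $a\ge b$. Hence $\beta E\in\Dqc X^{\le m}$. Also $\beta N'\in\Dqc X^{\le m}$, because $\dim Y\le d$. This proves \eqref{eq:beta}.

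Now put $s=-b-n-(d+k)e$, and let
\[
\cG=\{\RR f_*\cO_Y(-s-n-te)\mid 0\le t<k\}.
\]
These complexes are bounded and coherent, hence perfect. We show that $\Dp X=\la\cG\ra_k$.

Let $M$ be a perfect complex with cohomology sheaves in degrees $[p,q]$. By \eqref{eq:alpha}, the morphisms
\[
\alpha(\tau^{\le p}M)\to\alpha(\tau^{\le p+1}M)\to\dots\to\alpha(\tau^{\le q}M)=\alpha M
\]
satisfy the hypothesis of Proposition~\ref{prop:gluing} for the admissible sequence of pairs $(m+r,s)$, $p\le m\le q$. We obtain compatible maps
\[
\phi_m\colon\alpha(\tau^{\le m}M)\to N_m,\qquad N_m\in\cR^{\le m-d-1}_{s+ke},
\]
and an exact triangle $E\to\alpha M\to N_q$. Since $\beta$ preserves coproducts, $\beta E\in\Coprod_k(\cG)$.

By \eqref{eq:beta} we have $\beta N_m\in\Dqc X^{\le m-d-1}$, so Lemma~\ref{lem:ext} gives
\[
\Hom(\Sigma^{-m}\cH^mM,\beta N_m)=0 .
\]
Thus Lemma~\ref{lem:ladder} applies to the maps $\beta(\phi_m)\circ\eta\colon\tau^{\le m}M\to\beta N_m$. It shows that $\beta(\phi_q)\circ\eta=0$. So the split monomorphism $\eta\colon M\to\beta\alpha M$ factors through $\beta E$, and $M$ is a direct summand of $\beta E$. By \ref{ghosts}(1), $M\in\la\cG\ra_k$.
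\end{proof}

Without a finite type hypothesis there is no projective model $Z$, and we use the following two lemmas instead. The first is Olander's result \cite{Olander}, with large targets allowed.

\begin{lemma}\label{lem:olander}
Let $X$ be regular of dimension $d$. Let $\psi\colon M\to N$ be a composite of $d+1$ morphisms in $\Dqc X$, each of which is zero on cohomology sheaves. If $M$ is perfect, then $\psi=0$.
\end{lemma}

\begin{proof}
If $P\to Q$ is zero on cohomology sheaves, then $\tau^{\le m}P\to Q$ factors through a map $\tau^{\le m}P\to\tau^{\le m-1}Q$. These maps are compatible as $m$ varies. Indeed, a morphism $\tau^{\le m-1}P\to\tau^{\le m-1}Q$ is determined by its composite with $\tau^{\le m-1}Q\to Q$. Composing, we lift $\psi$ to compatible maps $\tau^{\le m}M\to\tau^{\le m-d-1}N$. Now apply Lemmas~\ref{lem:ext} and~\ref{lem:ladder}.
\end{proof}

\begin{lemma}\label{lem:sheafghost}
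Let $X$ be regular and integral of dimension $d$. There is a finite set $\cG$ of vector bundles such that every composite of $d+1$ $\cG$-ghosts in $\Dqc X$ is zero on cohomology sheaves.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the prime subring of $\Gamma(X,\cO_X)$, so that $\Lambda=\bZ$ or $\mathbb F_p$. Products in this proof are over $\Lambda$. A regular separated scheme has an ample family of line bundles \cite[II, 2.2.7]{SGA6}. By Noetherian approximation \cite[Theorem C.9]{TT}, there is an affine morphism $g\colon X\to X_0$, where $X_0$ is separated, of finite type over $\Lambda$, and has an ample family. Replacing $X_0$ by the reduced closure of the image of $g$, we may assume it is integral and flat over $\Lambda$.

Every coherent sheaf on $X_0\times X_0$ is a quotient of $P\boxtimes Q$ for some vector bundles $P,Q$ on $X_0$. So there is an exact sequence
\[
0\to K\to P_d\boxtimes Q_d\to\dots\to P_0\boxtimes Q_0\to\cO_\Delta\to0 .
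\]
Let $B$ be the complex formed by the terms $P_i\boxtimes Q_i$, placed in degrees $[-d,0]$. Put $\cG=\{g^*Q_0^\vee,\dots,g^*Q_d^\vee\}$.

Let $p,q$ be the projections of $X_0\times X$. For $\cK\in\Dqc{X_0\times X_0}$ and $M\in\Dqc X$, put
\[
\Phi_\cK(M)=\RR p_*\bigl(\LL(1\times g)^*\cK\otimes^{\LL} q^*M\bigr).
\]
Since $\cO_\Delta$ is flat over the second factor, it pulls back to the structure sheaf of the graph of $g$. We get a natural exact triangle
\[
\Phi_B(M)\to g_*M\to\Sigma^{d+1}\Phi_K(M).
\]
For $U\subset X_0$ affine, $U\times X$ is affine over $X$. So $p$ has cohomological dimension at most $d$. Hence, if $M\in\Dqc X^{\le m}$, the third term lies in degrees $\le m-1$, and
\begin{equation}\label{eq:onto}
\cH^m\Phi_B(M)\to g_*\cH^mM
\end{equation}
is surjective. Using the map $\tau^{\le m}M\to M$, we see that \eqref{eq:onto} is surjective for all $M$ and $m$.

By flat base change,
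\[
\cH^m\Phi_{P_i\boxtimes Q_i}(M)=P_i\otimes_\Lambda H^m(X,g^*Q_i\otimes M),
\]
and $\cG$-ghosts act as zero on these sheaves. The functor $\cH^*\Phi_B$ has a natural filtration with $d+1$ layers, which are subquotients of these functors. So a composite of $d+1$ $\cG$-ghosts acts as zero on $\cH^*\Phi_B$. By \eqref{eq:onto} it acts as zero on $g_*\cH^*$, and $g_*$ is faithful on quasi-coherent sheaves.
\end{proof}

It remains to recall the lower bound, which is proved with Koszul complexes as in \cite{Rouquier}.

\begin{lemma}\label{lem:lower}
If $X$ is regular of dimension $d$, then $\Rdim X\ge d$.
\end{lemma}

\begin{proof}
Suppose $\Dp X=\la G\ra_k$. Choose a local ring $S$ of $X$ of dimension $d$, with regular system of parameters $x_1,\dots,x_d$, and write $G_S$ for the localization of $G$. Every finitely generated $S$-module is the stalk of a coherent sheaf, and so lies in $\la G_S\ra_k$.

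Put $K_0=S$. Given the perfect complex $K_{i-1}$, choose $n_i\ge1$ such that $x_i^{n_i}$ kills the $x_i$-power torsion in the finitely generated module $\bigoplus_j\Hom(\Sigma^jG_S,K_{i-1})$. Define $K_i$ by the exact triangle
\[
K_{i-1}\xrightarrow{x_i^{2n_i}}K_{i-1}\longrightarrow K_i\xrightarrow{\ \partial_i\ }\Sigma K_{i-1}.
\]
The image of $\Hom(\Sigma^jG_S,\partial_i)$ is $x_i$-power torsion, so $x_i^{n_i}\partial_i$ is a $G_S$-ghost.

We have $K_d\cong S/I$, where $I=(x_1^{2n_1},\dots,x_d^{2n_d})$. Up to sign, the composite $K_d\to\Sigma^dS$ of our $d$ ghosts is the class of $x_1^{n_1}\cdots x_d^{n_d}$ in $\Ext^d_S(S/I,S)\cong S/I$. It is nonzero because the $x_i$ form a regular sequence. By \ref{ghosts}(2), $k\ge d+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We may assume $X$ is integral. The lower bound is Lemma~\ref{lem:lower}. For $\cG$ as in Lemma~\ref{lem:sheafghost}, Lemma~\ref{lem:olander} shows that every composite of $(d+1)^2$ $\cG$-ghosts with perfect source vanishes. By \ref{ghosts}(3), $\Rdim X\le(d+1)^2-1=d(d+2)$.

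If $X$ is of finite type over a Noetherian ring, Chow's lemma provides $f\colon Y\to X$ as in Proposition~\ref{prop:linear}. By Lemma~\ref{lem:split} we have $\cd Y\le\dim Y\le d$, and hence $\Rdim X\le 2d$.
\end{proof}

\section{Relative curves}

For a projective relative curve, Proposition~\ref{prop:linear} gives $\Rdim X\le\dim X+1$. In this section we remove the extra cone, by refining the standard filtration and using two values of $s$.

\begin{theorem}\label{thm:B}
Let $R$ be a Noetherian ring with a dualizing complex. If $X$ is regular and projective over $R$, with fibres of dimension at most one, then $\Rdim X=\dim X$.
\end{theorem}

The dimension $d$ of $X$ is finite, because $R$ has a dualizing complex. We may assume that $X$ is connected. Choose an embedding $X\subset\bP^n_R$ and apply the notation of Section~2 with $Z=X$. Note that $\cd X\le 1$. Call a coherent sheaf $T$ \emph{positive} if $H^1(X,T(a))=0$ for all $a\ge c$.

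\begin{lemma}\label{lem:torsion}
Every coherent sheaf $A$ on $X$ fits into an exact sequence
\[
0\to T\to A\to F\to0
\]
with $T$ positive and $H^0(X,F)=0$.
\end{lemma}

\begin{proof}
Positive sheaves are closed under extensions, and also under quotients, because $H^2$ vanishes. The sheaf $\cO_X$ is positive by the choice of $c$. Let $T$ be a maximal positive subsheaf of $A$, and put $F=A/T$. The image of any map $\cO_X\to F$ is positive, and so is its preimage in $A$. By maximality the image is zero.
\end{proof}

\begin{lemma}\label{lem:duality}
There is an integer $b\ge0$ such that $\Ext^d(F,\cO(b))=0$ for every coherent sheaf $F$ with $H^0(X,F)=0$.
\end{lemma}

\begin{proof}
Let $\pi\colon X\to\Spec R$ be the structure map and $\omega_R$ a dualizing complex. Then $\pi^!\omega_R$ is a dualizing complex on the connected regular scheme $X$. So $\pi^!\omega_R=\Sigma^t\omega$ for a line bundle $\omega$ and an integer $t$. By Grothendieck duality \cite{RD}, for every coherent $F$ and every $i$ we have
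\begin{equation}\label{eq:duality}
\Ext^{i+t}_X(F,\omega)\cong\Ext^i_R(\RR\Gamma(X,F),\omega_R).
\end{equation}

We first show that $H^0(X,F)=0$ implies $\Ext^d(F,\omega)=0$. In this case $\RR\Gamma(X,F)=\Sigma^{-1}H$, where $H=H^1(X,F)$ is a finitely generated $R$-module. So
\[
\Ext^d_X(F,\omega)\cong\Ext^{d-t+1}_R(H,\omega_R).
\]
Let $\fm$ be a maximal ideal of $R$. If $\fm$ is not in the closed set $\pi(X)$, then $H_\fm=0$. Otherwise choose a closed point $x\in X$ over $\fm$. Let $h$ be the unique integer with $\Ext^h_R(R/\fm,\omega_R)\ne0$. The complex $(\omega_R)_\fm$ then has an injective resolution concentrated in degrees $\le h$. Applying \eqref{eq:duality} to the skyscraper sheaf at $x$ gives $h+t=\dim\cO_{X,x}\le d$. Hence $d-t+1>h$, and $\Ext^{d-t+1}_R(H,\omega_R)_\fm=0$. As this holds for all $\fm$, we get $\Ext^d(F,\omega)=0$.

Now choose $b\ge0$ such that $\omega^{-1}(b)$ is globally generated. If $H^0(X,F)=0$, then
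\[
H^0(X,F\otimes\omega(-b))=\Hom(\omega^{-1}(b),F)=0 .
\]
So $\Ext^d(F,\cO(b))=\Ext^d(F\otimes\omega(-b),\omega)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemma~\ref{lem:lower} we need only the upper bound. Take $b$ from Lemma~\ref{lem:duality}, and put
\[
s=-b-n-(d+1)e,\qquad
\cG=\{\cO(-c-n-te),\ \cO(-s-n-te)\mid 0\le t\le d\}.
\]
Note that $s\le c$. We show that $\Dp X=\la\cG\ra_{d+1}$.

Let $M$ be a perfect complex with cohomology sheaves in degrees $[p,q]$. For each $m$, Lemma~\ref{lem:torsion} gives an exact sequence $0\to T_m\to\cH^mM\to F_m\to0$. Put $M''_m=\tau^{\le m}M$, and define $M'_m$ by the exact triangle
\[
M'_m\to M''_m\to\Sigma^{-m}F_m .
\]
By the octahedral axiom there is also an exact triangle $M''_{m-1}\to M'_m\to\Sigma^{-m}T_m$. We thus have a filtration
\begin{equation}\label{eq:filtration}
M'_p\to M''_p\to M'_{p+1}\to M''_{p+1}\to\dots\to M'_q\to M''_q=M,
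\end{equation}
whose successive cones are $\Sigma^{-p}T_p,\ \Sigma^{-p}F_p,\ \dots,\ \Sigma^{-q}T_q,\ \Sigma^{-q}F_q$.

By Lemma~\ref{lem:distance} we have $M''_m\in\cR^{\le m+1}_s$ and $M''_{m-1}\in\cR^{\le m}_c$. As $T_m$ is positive, $\Sigma^{-m}T_m\in\cR^{\le m}_c$, and therefore $M'_m\in\cR^{\le m}_c$. The pairs attached in this way to \eqref{eq:filtration} are
\[
(p,c),\ (p+1,s),\ (p+1,c),\ (p+2,s),\ \dots,\ (q,c),\ (q+1,s).
\]
This sequence is admissible. If two pairs have different first entries, then condition (2) of Definition~\ref{def:admissible} holds, since $\cd X\le1$. If they have the same first entry, then condition (1) holds, since $s\le c$.

Apply Proposition~\ref{prop:gluing} with $k=d+1$. We obtain compatible maps $M'_m\to N'_m$ and $M''_m\to N''_m$ with
\[
N'_m\in\cR^{\le m-d-1}_{c+(d+1)e},\qquad N''_m\in\cR^{\le m-d}_{s+(d+1)e}=\cR^{\le m-d}_{-b-n},
\]
and an exact triangle $E\to M\to N''_q$ with $E\in\Coprod_{d+1}(\cG)$.

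We check the hypothesis of Lemma~\ref{lem:ladder}. First, $N'_m\in\Dqc X^{\le m-d-1}$, so Lemma~\ref{lem:ext} gives
\[
\Hom(\Sigma^{-m}T_m,N'_m)=0 .
\]
Second, apply Proposition~\ref{prop:gluing} to the single object $N''_m$, with $k=1$. This gives an exact triangle $P\to N''_m\to Q$, where $P$ is a coproduct of copies of $\Sigma^{d-m}\cO(b)$ and $Q\in\Dqc X^{\le m-d-1}$. There are no nonzero maps $\Sigma^{-m}F_m\to Q$, by Lemma~\ref{lem:ext}. There are no nonzero maps $\Sigma^{-m}F_m\to P$, by Lemma~\ref{lem:duality} and the compactness of $F_m$. Hence
\[
\Hom(\Sigma^{-m}F_m,N''_m)=0 .
\]

Lemma~\ref{lem:ladder} now shows that $M\to N''_q$ is zero. So $M$ is a direct summand of $E$, and $M\in\la\cG\ra_{d+1}$ by \ref{ghosts}(1).
\end{proof}

We end with the consequences for arithmetic schemes, where no projectivity is needed.

\begin{cor}
Let $X$ be a regular separated scheme of dimension $d\ge1$, flat and of finite type over $\bZ$. Then $d\le \Rdim X\le 2d-1$. If $d=2$, then $\Rdim X=2$.
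\end{cor}

\begin{proof}
The lower bound is Lemma~\ref{lem:lower}. For the upper bounds we may assume $X$ is integral. By Chow's lemma there is a projective birational morphism $Y\to X$, where $Y$ is open in an integral scheme $Z$ that is projective over $\bZ$. After blowing up $Z\setminus Y$, we may assume that $Y\to Z$ is affine. The scheme $Z$ is flat over $\bZ$, and its fibres have dimension $d-1$. So $\cd Y\le\cd Z\le d-1$, and Proposition~\ref{prop:linear} gives $\Rdim X\le 2d-1$.

Suppose $d=2$. By Lipman's resolution of excellent surfaces \cite{Lipman}, there is a projective birational morphism $Z'\to Z$ with $Z'$ regular and integral. The fibres of $Z'$ over $\bZ$ are curves, so $\Rdim Z'=2$ by Theorem~\ref{thm:B}. Let $Y'\subset Z'$ be the preimage of $Y$. By \ref{schemes}, $\Dp{Y'}=\la G\ra_3$ for some $G$. The morphism $f\colon Y'\to X$ is proper and birational. By Lemma~\ref{lem:split}, every $M\in\Dp X$ is a direct summand of $\RR f_*\LL f^*M$, and so lies in $\la\RR f_*G\ra_3$.
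\end{proof}

\end{document}
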